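\documentclass[12pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Tel}{\mathsf{Tel}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pto}{\to_{*}}

\title{Two Weak Whitehead Principles\\ Refuted by Higher Inductive Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Homotopy type theory develops homotopy theory without assuming that equivalences are detected by homotopy groups. This assumption, Whitehead's principle, is known to be unprovable, but two of its special cases have remained open. One says that the spheres are hypercomplete. The other, called the plus principle, says that a simply connected type with contractible suspension is contractible. We construct an $\infty$-topos in which the plus principle fails and no sphere of dimension at least two is hypercomplete, although the axiom of choice holds in a strong form. The counterexamples come from two higher inductive types that depend on a sequence of points of the circle. We study both through their universal property as sequential colimits.
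\end{abstract}

\section{Introduction}

Homotopy Type Theory (HoTT) \cite{hott} is a language for homotopy theory whose theorems hold in every $\infty$-topos \cite{shulman}. The price of this generality is the loss of Whitehead's theorem. An $\infty$-topos may contain an object which is \emph{$\infty$-connected}, so that all its homotopy groups vanish, and yet is not contractible (\cite{dhi}, \cite[Sect.~6.5.4]{htt}). It is then natural to ask which consequences of Whitehead's theorem survive. We answer two such questions.

The first concerns the spheres. A type is \emph{hypercomplete}, or $\infty$-truncated, if it cannot tell an $\infty$-connected type from a point. All $n$-types are hypercomplete, and so the circle is. The problem of proving the same for the higher spheres appears on the community's list of open problems \cite{nlab}. There is evidence in its favor: Lurie shows that constant objects are hypercomplete in every $\infty$-topos that is locally of constant shape \cite[App.~A.1]{ha}.

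The second concerns \emph{acyclic} types, those whose suspension is contractible. Classically a simply connected acyclic space is contractible, which is why Quillen's plus construction is governed by the fundamental group. Hoyois drew attention to this statement for general $\infty$-toposes \cite{hoyois-plus}. Buchholtz, de Jong and Rijke named it the \emph{plus principle} and left open whether HoTT proves it \cite{bjr}. They show that such a type is at least $\infty$-connected. The familiar counterexample to Whitehead's theorem, the $\infty$-topos of parametrized spectra, settles neither question: its constant objects are hypercomplete, and a spectrum with trivial suspension is trivial.

Our counterexamples are sequential colimits. To treat them in type theory, we use Sojakova's characterization of higher inductive types as \emph{homotopy-initial algebras} \cite{sojakova}, which extends that of \cite{ags} for ordinary inductive types. When the computation rules are propositional, the induction principle of a $\W$-suspension is equivalent to the contractibility of its types of homomorphisms. We use this in both directions. Inside the type theory, it turns connectedness and acyclicity into statements about the algebra structures carried by a test type. In a model, it identifies colimits with higher inductive types, so that algebra structures can be computed by sheaf theory.

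For our first type, take points $x_1,x_2,\ldots$ of the circle, and consider the type generated by a $k$-sphere for each $k\geq 1$, glued to the next sphere along $y\mapsto y\wedge x_k$. This type is $\infty$-connected. Each gluing map can be contracted by moving $x_k$ to the base point, but there need not be a way of moving all the $x_k$ at once. If the $x_k$ are the coordinates of the infinite-dimensional torus, the type turns out to have a non-constant map to $\Sp^2$. Our second type is built in the same way from iterated commutators, which makes it acyclic.

The main theorem says that \emph{both questions have a negative answer}. There is an $\infty$-topos with a non-contractible, simply connected, acyclic object, in which the constant object on a connected space is hypercomplete only if that space is truncated. We also show that choice does not help. The $\infty$-topos can be taken to satisfy excluded middle, choice for arbitrary families of types over a set, and the principle that every type is covered by a set. We know of no earlier answer to either question, with or without these axioms.

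Several ingredients have classical ancestors. Sheaves on an infinite-dimensional compact space are the setting of Lurie's counterexample to hypercompleteness \cite[Sect.~6.5.4]{htt}. The binary tree of commutators comes from the acyclic groups of Heller \cite{heller} and of Berrick and Casacuberta \cite{bc}. The Eckmann--Hilton argument is used to prove acyclicity of a higher inductive type in \cite{bjr}. Our maps into spheres arise from a $\lim^1$ term, as phantom maps do \cite{gray}. The construction that restores choice is modeled on parametrized spectra and their generalization by Joyal and Hoyois \cite{hoyois-loci}.

\section{Basic Homotopy Type Theory}

We work in intensional Martin-L\"of type theory with $\Sigma$-, $\Pi$- and identity types, finite types, natural numbers, and a hierarchy of univalent universes. The universes are closed under the $\W$-suspensions recalled in Section~\ref{hits}, with propositional computation rules. This gives pushouts, and hence suspensions $\Sigma A$, spheres, wedges and smash products. It also gives the truncations $\|A\|_n$ \cite{rijke}. We write $\|A\|$ for $\|A\|_{-1}$ and otherwise follow the terminology of \cite{hott}.

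\subsection{Loops and commutators}

For pointed types $A,Y$ we write $A\pto Y$ for the type of pointed maps, which is itself pointed by the constant map. There is a natural equivalence $(\Sigma A\pto Y)\simeq(A\pto\Omega Y)$.

\begin{notation}
For loops $p,q:\Omega Y$, put $[p,q]:=p\cdot q\cdot p^{-1}\cdot q^{-1}$.
\end{notation}

The groupoid laws and the Eckmann--Hilton argument \cite[Thm.~2.1.6]{hott} give:

\begin{proposition}\label{comm}
Let $p,q:\Omega Y$.
\begin{enumerate}
\item We have $[\refl,q]=\refl$ and $[p,\refl]=\refl$.
\item For $h:Y\pto Y'$, we have $\Omega h([p,q])=[\Omega h(p),\Omega h(q)]$.
\item If $Y$ is itself a loop space, then $[p,q]=\refl$.
\end{enumerate}
\end{proposition}

The next fact, a case of a lemma due to Cavallo, lets us ignore coherence at the base point.

\begin{proposition}\label{pointed}
If $u:A\pto\Omega Y$ satisfies $\Pi_{a:A}(u(a)=\refl)$, then $u$ is equal to the constant pointed map.
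\end{proposition}
\begin{proof}
Send a function $v:A\to\Omega Y$ to $a\mapsto v(a)\cdot v(a_0)^{-1}$, pointed by the inverse law. This is a retraction of the map that forgets the pointing. Indeed, for a pointed map $v$, the path $v(a_0)=\refl$ and the unit law give the required homotopy, and its coherence at $a_0$ follows by induction on that path. So pointed maps with equal underlying functions are equal.
\end{proof}

\subsection{Whitehead principles}

\begin{definition}
A type $A$ is \emph{$n$-connected} if $\|A\|_n$ is contractible, and \emph{$\infty$-connected} if it is $n$-connected for all $n$. It is \emph{acyclic} if $\Sigma A$ is contractible. A type $Y$ is \emph{hypercomplete} if the inclusion of constant maps $Y\to(A\to Y)$ is an equivalence for every $\infty$-connected $A$.
\end{definition}

If $Y$ is pointed and hypercomplete and $A$ is pointed and $\infty$-connected, then $A\pto Y$ is contractible, because it is a fiber of the evaluation map $(A\to Y)\to Y$.

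\emph{Whitehead's principle} says that every $\infty$-connected type is contractible. It implies that the spheres are hypercomplete. By the next proposition it also implies the \emph{plus principle}: every simply connected acyclic type is contractible.

\begin{proposition}[\cite{bjr}]\label{freud}
A pointed, simply connected, acyclic type $A$ is $\infty$-connected.
\end{proposition}
\begin{proof}
If $A$ is $n$-connected, then $A\to\Omega\Sigma A$ is $2n$-connected by the Freudenthal theorem (\cite[Thm.~8.6.4]{hott}; see \cite{abfj} for $\infty$-toposes). The codomain is contractible, so $A$ is $2n$-connected. Now iterate, starting from $n=1$.
\end{proof}

\subsection{Classical axioms}

We consider the following axioms, in all universes.
\begin{itemize}
\item \textsf{LEM}: every mere proposition is either inhabited or empty.
\item \textsf{AC}: for every set $I$ and every family of types $P$ over $I$, we have $\big(\Pi_{i:I}\|P(i)\|\big)\to\|\Pi_{i:I}P(i)\|$.
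\item \textsf{SC}: for every type $A$ there merely exist a set $I$ and a surjection $I\to A$.
\end{itemize}
The types $P(i)$ in \textsf{AC} are not required to be sets.

\section{Higher Inductive Types}\label{hits}

\subsection{$\W$-suspensions and their algebras}

Fix types $B,C$, a family $D$ over $B$, and maps $s,t:B\to C$. The associated \emph{$\W$-suspension} \cite{sojakova} has a point for each $c:C$, and a path from the point $s(b)$ to the point $t(b)$ for each $b:B$ and $d:D(b)$.

\begin{definition}
An \emph{algebra structure} on a type $Y$ is an element of
\[ \Str(Y):=\Sigma_{p:C\to Y}\,\Pi_{b:B}\,D(b)\to\big(p(s\,b)=p(t\,b)\big). \]
Given $\omega:\Str(W)$, each $h:W\to Y$ induces a structure $h_*\omega:\Str(Y)$. A \emph{homomorphism} from $(W,\omega)$ to $(Y,\sigma)$ is a map $h$ together with a path $h_*\omega=\sigma$. The algebra $(W,\omega)$ is \emph{homotopy-initial} if the type of homomorphisms from it to any algebra is contractible.
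\end{definition}

By function extensionality this agrees with the notion of homomorphism in \cite{sojakova}. The types of homomorphisms are the fibers of $h\mapsto h_*\omega$. So homotopy-initiality says that this map is an equivalence $(W\to Y)\simeq\Str(Y)$ for every $Y$.

\begin{theorem}[Sojakova \cite{sojakova}]\label{soj}
Let $(W,\omega)$ be an algebra in a universe $\U_j$ and let $k\geq j$. Then $(W,\omega)$ satisfies the induction principle into $\U_k$, with propositional computation rules, if and only if it is homotopy-initial with respect to the algebras in $\U_k$.
\end{theorem}

\subsection{Telescopes}

Let $A_n$ be a sequence of pointed types, with maps $f_n:A_n\pto A_{n+1}$. Its \emph{telescope} $\Tel$ is the $\W$-suspension given by
\[ B=C:=\Sigma_n A_n,\qquad D(b):=\mathbf{1},\qquad s(n,a):=(n,a),\qquad t(n,a):=(n+1,f_n(a)). \]
We point it by the base point of the first type in the sequence. For a pointed type $Y$, the \emph{pointed} algebra structures form the type
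\[ \Str_*(Y):=\Sigma_{a:\Pi_n(A_n\pto Y)}\,\Pi_n\,(a_n=a_{n+1}\circ f_n), \]
which is the limit of the tower of the types $A_n\pto Y$.

\begin{proposition}\label{tel}
For every pointed $Y$ we have $(\Tel\pto Y)\simeq\Str_*(Y)$.
\end{proposition}
\begin{proof}
By Thm.~\ref{soj}, $\Tel\to Y$ is equivalent to $\Str(Y)$, which is the limit of the tower of the types $A_n\to Y$. Evaluation at base points maps this tower to the constant tower on $Y$, whose limit is $Y$. Take fibers over the base point of $Y$, and use that limits commute with fibers.
\end{proof}

\begin{proposition}\label{const}
Suppose that for all $n\geq n_0$ and all $h:A_{n+1}\pto Y$ we are given a path from $h\circ f_n$ to the constant map. Then $\Tel\pto Y$ is contractible.
\end{proposition}
\begin{proof}
Dropping the terms before $n_0$ does not change the limit of the tower. After doing so, the given paths identify $\Str_*(Y)$ with $\Pi_n\,\Sigma_{a:A_n\pto Y}(a=\mathsf{const})$. This is a product of contractible types.
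\end{proof}

\begin{corollary}\label{conn}
If $A_n$ is $m$-connected for all $n\geq n_0$, then $\Tel$ is $m$-connected.
\end{corollary}
\begin{proof}
Take $Y:=\|\Tel\|_m$. The types $A_n\pto Y$ are contractible for $n\geq n_0$, so Prop.~\ref{const} applies. Hence the truncation map $\Tel\to Y$ is constant, and $Y$ is contractible by truncation induction.
\end{proof}

For the rest of this section we fix a sequence $x=(x_1,x_2,\ldots)$ of points of $\Sp^1$.

\subsection{A telescope of spheres}

We identify $\Sp^{k+1}$ with $\Sp^k\wedge\Sp^1$.

\begin{definition}
Let $J(x)$ be the telescope of the pointed maps
\[ \Sp^k\pto\Sp^{k+1},\qquad y\mapsto y\wedge x_k\qquad(k\geq 1). \]
\end{definition}

Since $\Sp^k$ is $(k-1)$-connected, Cor.~\ref{conn} gives:

\begin{proposition}\label{Jconn}
The type $J(x)$ is $\infty$-connected.
\end{proposition}

\subsection{A telescope of commutators}

We arrange the positive integers in a binary tree. The children of $i$ are $2i$ and $2i+1$, and \emph{level $n$} consists of the $i$ with $2^n\leq i<2^{n+1}$. Let $V_n$ be the wedge of copies of $\Sp^2$ indexed by level $n$, and let $g_i:\Sp^1\pto\Omega V_n$ be adjoint to the inclusion of the $i$-th copy. The assignment $h\mapsto(\Omega h\circ g_i)_i$ is an equivalence between $V_n\pto Y$ and the type of families of pointed maps $\Sp^1\pto\Omega Y$ indexed by level $n$.

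\begin{definition}
Let $f_n:V_n\pto V_{n+1}$ correspond to the family
\[ y\mapsto[\,g_{2i}(y),\;g_{2i+1}(x_i)\,]\qquad(i\text{ in level }n), \]
pointed using Prop.~\ref{comm}(1). Let $X(x)$ be the telescope of the maps $f_n$.
\end{definition}

\begin{proposition}\label{Xacyclic}
The type $X(x)$ is acyclic and $\infty$-connected.
\end{proposition}
\begin{proof}
Let $Z$ be pointed and let $h:V_{n+1}\pto\Omega Z$. The composite $h\circ f_n$ corresponds to a family of pointed maps $\Sp^1\pto\Omega\Omega Z$. By Prop.~\ref{comm}(2) and (3), their values are
\[ \Omega h\big([g_{2i}(y),g_{2i+1}(x_i)]\big)=\big[\Omega h(g_{2i}(y)),\,\Omega h(g_{2i+1}(x_i))\big]=\refl. \]
By Prop.~\ref{pointed} each member of the family is constant, and hence so is $h\circ f_n$.

Prop.~\ref{const} now shows that $X(x)\pto\Omega Z$ is contractible, and therefore so is $\Sigma X(x)\pto Z$. Taking $Z:=\Sigma X(x)$, we find that the identity of $\Sigma X(x)$ is constant. So $X(x)$ is acyclic. It is simply connected by Cor.~\ref{conn}, and thus $\infty$-connected by Prop.~\ref{freud}.
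\end{proof}

If every $x_i$ is the base point, then all the maps in both telescopes are constant, and $J(x)$ and $X(x)$ are contractible. Each $x_i$ is \emph{merely} equal to the base point, and contractibility is a mere proposition. So \textsf{AC} makes both types contractible for every $x$. We will therefore find our counterexamples in a model without choice, and then move them to a model with choice.

\section{Homotopy-Initial Algebras in an $\infty$-Topos}

By an $\infty$-topos we mean a Grothendieck $\infty$-topos \cite{htt}. We write $\Spc$ for the $\infty$-topos of spaces. For any $\infty$-topos, $\Gamma$ denotes the global sections functor and $\Delta$ its left adjoint, which sends a space to the corresponding \emph{constant object}. The functor $\Delta$ preserves colimits and finite limits. Whenever we interpret type theory, our metatheory is ZFC with enough inaccessible cardinals.

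\begin{proposition}\label{model}
Every $\infty$-topos $\E$ is presented by a model of our type theory. Types in a context $G$ are interpreted as objects of $\E/G$, and $\W$-suspensions as coequalizers.
\end{proposition}
\begin{proof}
For the theory without $\W$-suspensions this is Shulman's theorem \cite{shulman}. The universes are interpreted by the classifiers of relatively $\kappa$-compact maps, for sufficiently large inaccessibles $\kappa$.

Given a universe $\U$, let $G$ be the type of all tuples $(B,C,D,s,t)$ in $\U$. In $\E/G$, form the coequalizer of the two maps $\Sigma_{b:B}D(b)\to C$. Relatively $\kappa$-compact maps are closed under finite colimits in slices, so the coequalizer is classified by a map $G\to\U$. We take this map as the type former. Colimits in $\E$ are stable under pullback, so the resulting algebra is homotopy-initial in every context and with respect to every universe. Thm.~\ref{soj} then supplies the induction principle.
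\end{proof}

In particular, $\Sp^n$ is interpreted as the constant object on the $n$-sphere, and a telescope is interpreted as a sequential colimit.

\subsection{Main theorem}

Call a connected space \emph{untruncated} if infinitely many of its homotopy groups are nonzero.

\begin{theorem}\label{main}
There is an $\infty$-topos $\F$ satisfying \textsf{LEM}, \textsf{AC} and \textsf{SC}, with pointed $\infty$-connected objects $J$ and $X$, such that:
\begin{enumerate}
\item for every pointed, connected, untruncated space $Y$, there is a pointed map $J\to\Delta Y$ which is not homotopic to the constant map;
\item $X$ is acyclic and not contractible.
\end{enumerate}
Objects with properties (1) and (2) also exist in the $\infty$-topos of sheaves on a countably infinite product of circles.
\end{theorem}

Truncated objects are always hypercomplete. So part (1) determines which connected spaces are hypercomplete for formal reasons:

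\begin{corollary}\label{char}
A connected space $Y$ gives a hypercomplete object $\Delta Y$ in every $\infty$-topos if and only if $Y$ is $n$-truncated for some $n$.
\end{corollary}

The spheres of dimension at least two are untruncated \cite{serre}, as is every simply connected finite complex that is not contractible \cite{mn}. We obtain the answers to our two questions.

\begin{corollary}\label{indep}
HoTT with \textsf{LEM}, \textsf{AC} and \textsf{SC} is consistent with the conjunction of the following statements:
\begin{enumerate}
\item for every $n\geq 2$, the sphere $\Sp^n$ is not hypercomplete;
\item there is a simply connected acyclic type which is not contractible.
\end{enumerate}
Hence the plus principle, and the hypercompleteness of each $\Sp^n$ with $n\geq 2$, are independent of that theory.
\end{corollary}
\begin{proof}
Apply Prop.~\ref{model} to $\F$, choosing the first universe large enough to contain $J$ and $X$. By Prop.~\ref{glue}(3) below, a closed mere proposition which does not hold in $\F$ is false there. So Thm.~\ref{main} gives (1) and (2). On the other hand, the three axioms and Whitehead's principle all hold in $\Spc$.
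\end{proof}

We now outline the proof of the main theorem. The appendix carries out each step in full.

\begin{proof}[Proof outline]
Let $\E$ be the $\infty$-topos of sheaves on the infinite torus $\T$. There are four steps:
\begin{enumerate}
\item[\emph{1)}] \emph{Turn the coordinates of $\T$ into a sequence $x$ of points of $\Sp^1$ in $\E$, see \ref{prelim}.}
\item[\emph{2)}] \emph{Show that $\Delta Y$ carries a nontrivial pointed algebra structure for $J(x)$ whenever $Y$ is untruncated, see \ref{pfJ}.}
\item[\emph{3)}] \emph{Show that the first generator of $X(x)$ is nontrivial, see \ref{pfX}.}
\item[\emph{4)}] \emph{Construct an $\infty$-topos $\F$ which satisfies the three axioms and inherits the pointed $\infty$-connected objects of $\E$, see \ref{pfF}.}
\end{enumerate}
By Props.~\ref{Jconn} and~\ref{Xacyclic}, the objects $J(x)$ and $X(x)$ are $\infty$-connected and $X(x)$ is acyclic. The first three steps therefore prove the assertion about $\E$. The last step transfers it to $\F$.
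\end{proof}

\section{Conclusion}

We have shown that HoTT proves neither the plus principle nor the hypercompleteness of any sphere of dimension at least two, even with strong classical axioms. Since $\Sp^2$ is the suspension of a $1$-type, hypercomplete types need not be closed under $\W$-suspensions. Acyclic maps are exactly the epimorphisms \cite{hoyois-plus,bjr}, so an epimorphism which induces isomorphisms on all homotopy groups need not be an equivalence. For the same reason, the plus construction of an $\infty$-topos can change a simply connected object.

Our methods do not decide a further question of \cite{bjr}, whether the plus construction can be carried out inside HoTT without additional axioms. They do show that such a construction cannot be specified through the fundamental group alone.

\appendix
\section{Proof of the Main Theorem}

\subsection{\emph{Preliminaries}}\label{prelim}

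Let $\T$ be the product of countably many circles, with the product topology, and write its points as $t=(t_1,t_2,\ldots)$. It is compact and metrizable. The projection to the torus $T^m$ of the first $m$ coordinates has a section. Let $\E$ be the $\infty$-topos of sheaves of spaces on $\T$; we do not hypercomplete it.

We represent a space $Z$ by a simplicial complex, and write $[\T,Z]$ for the set of free homotopy classes of continuous maps. We need two results of Lurie, which hold for every compact Hausdorff space.

\begin{proposition}[{\cite[Thm.~7.1.0.1]{htt}}]\label{sections}
There is a bijection $\pi_0\Gamma\Delta Z\cong[\T,Z]$, natural in the space $Z$.
\end{proposition}

\begin{proposition}[{\cite[Cor.~7.3.4.11 and Rem.~7.3.1.5]{htt}}]\label{compact}
The functor $\Gamma:\E\to\Spc$ preserves filtered colimits.
\end{proposition}

Choose a global section $x_k$ of $\Delta S^1$ corresponding to the projection $t\mapsto t_k$. The natural numbers object of $\E$ is a countable coproduct of copies of the terminal object. So the $x_k$ form a sequence $x$ as in Section~\ref{hits}.

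Two observations let us compute with this sequence. First, let $A$ be a finite complex. The internal hom from $\Delta A$ to $\Delta Z$ is a finite limit of copies of $\Delta Z$. It is therefore $\Delta\Map(A,Z)$, compatibly with evaluation, and the same holds for pointed maps. Second, the bijection of Prop.~\ref{sections} respects finite products, by naturality. This gives:

\begin{corollary}\label{subst}
Let $\varphi:Z\times T^m\to Z'$ be a map of spaces, and let $z\in\Gamma\Delta Z$ correspond to $\zeta:\T\to Z$. Then the section $\Delta\varphi(z,x_1,\ldots,x_m)$ corresponds to the map $t\mapsto\varphi(\zeta(t),t_1,\ldots,t_m)$.
\end{corollary}

Finally, a map out of $\T$ depends up to homotopy on only finitely many coordinates. Let $\rho_k:\T\to\T$ be the map that replaces $t_k,t_{k+1},\ldots$ by the base point.

\begin{proposition}\label{finite}
For each $h\in[\T,Z]$, we have $\rho_k^*h=h$ for all sufficiently large $k$.
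\end{proposition}
\begin{proof}
A representative of $h$ is uniformly continuous with values in a finite subcomplex. The maps $\rho_k$ converge uniformly to the identity, so $h\circ\rho_k$ converges uniformly to $h$. Sufficiently close maps into a finite complex are homotopic.
\end{proof}

\subsection{\emph{The telescope of spheres has non-constant maps}}\label{pfJ}

Fix a pointed, connected, untruncated space $Y$. We construct a non-constant pointed map $J(x)\to\Delta Y$ in $\E$.

\paragraph{Part I: the algebra structures.}
By Prop.~\ref{tel}, the space of pointed maps $J(x)\to\Delta Y$ is the homotopy limit of the tower of pointed spaces
\[ M_k:=\Gamma\Delta\Map_*(S^k,Y)\qquad(k\geq 1). \]
The transition maps are given by precomposition with $y\mapsto y\wedge x_k$. Taking loops in $M_k$ amounts to replacing $Y$ by $\Omega Y$. So Prop.~\ref{sections} gives
\[ G_k:=\pi_1M_k\;\cong\;[\T,\Map_*(S^k,\Omega Y)]. \]
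These groups are abelian, since $\Map_*(S^k,\Omega Y)$ is a double loop space. By Cor.~\ref{subst}, the transition homomorphism $e_k:G_{k+1}\to G_k$ is
\[ (e_k\phi)(t)(y)=\phi(t)(y\wedge t_k). \]

Any sequence of elements $\gamma_k\in G_k$ determines a pointed algebra structure on $\Delta Y$. Its maps out of the spheres are all constant, and its $k$-th path is a loop representing $\gamma_k$. This structure is equal to the trivial one only if there are $h_k\in G_k$ with
\begin{equation}\label{limone}
h_k-e_kh_{k+1}=\gamma_k\qquad\text{for all }k\geq 1.
\end{equation}
This is the injectivity of the $\lim^1$ term in the Milnor sequence \cite[IX.3.1]{bk}. It therefore suffices to choose the $\gamma_k$ so that (\ref{limone}) has no solution.

\paragraph{Part II: an unsolvable system.}
For each $k$, choose an element of $\pi_{k+1}Y=\pi_0\Map_*(S^k,\Omega Y)$ which is nonzero whenever this group is nonzero. Let $\gamma_k\in G_k$ be the class of the corresponding constant map on $\T$. Put $E_k:=e_1\cdots e_{k-1}:G_k\to G_1$, so that
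\[ (E_k\phi)(t)(y)=\phi(t)(y\wedge t_1\wedge\cdots\wedge t_{k-1}). \]

Suppose that $(h_k)$ solves (\ref{limone}). Then for every $k$ we have
\[ h_1=\sum_{j=1}^{k}E_j\gamma_j\;+\;E_{k+1}h_{k+1}. \]
Apply $\rho_k^*$ to this equation. The last term becomes zero, because $y\wedge t_1\wedge\cdots\wedge t_k$ is the base point when $t_k$ is. The terms $E_j\gamma_j$ with $j\leq k$ are unchanged, because they depend only on $t_1,\ldots,t_{j-1}$. Hence
\[ \rho_k^*h_1=\sum_{j=1}^{k}E_j\gamma_j. \]
By Prop.~\ref{finite}, the left side is independent of $k$ once $k$ is large. So $E_k\gamma_k=0$ for all large $k$.

For $k\geq 2$, the class $E_k\gamma_k$ is represented by the composite
\[ \T\longrightarrow T^{k-1}\longrightarrow S^{k-1}\longrightarrow\Omega^2Y. \]
Here the first map is the projection, the second is the collapse onto the smash product, and the third is adjoint to the chosen element of $\pi_{k+1}Y$.

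Suppose that this composite is null. The projection has a section, so $T^{k-1}\to\Omega^2Y$ is null. It is then null as a pointed map, since its target is a loop space. The suspension of the collapse $T^{k-1}\to S^{k-1}$ has a section up to homotopy, by the splitting $\Sigma(A\times B)\simeq\Sigma A\vee\Sigma B\vee\Sigma(A\wedge B)$. Precomposition with the collapse is therefore injective on pointed homotopy classes of maps into a loop space. So the chosen element of $\pi_{k+1}Y$ is zero.

We conclude that $\pi_{k+1}Y=0$ for all large $k$. This contradicts the assumption that $Y$ is untruncated, and so (\ref{limone}) has no solution.

\subsection{\emph{The telescope of commutators is not contractible}}\label{pfX}

In this section $V_n$ and $g_i$ denote the ordinary wedge of $2$-spheres and its generating maps. Their interpretations in $\E$ are obtained by applying $\Delta$. Suppose that $X(x)$ is contractible in $\E$.

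\paragraph{Part I: reduction to a finite stage.}
On pointed objects of $\E$, the space of pointed maps out of $\Delta S^2$ is computed by $\Gamma\Omega^2$. This functor preserves sequential colimits, by Prop.~\ref{compact} and because filtered colimits commute with finite limits in an $\infty$-topos. The map from $\Delta V_0=\Delta S^2$ to $X(x)$ is null by assumption. Hence there is an $n$ for which
\[ f_{n-1}\circ\cdots\circ f_0:\Delta V_0\to\Delta V_n \]
is null. We fix this $n$ and call the elements of level $n$ \emph{leaves}.

For $i$ in level $m\leq n$, let $c_i$ be the function underlying $\Omega(f_{n-1}\circ\cdots\circ f_m)\circ g_i$. Then $c_1$ is null. By the definition of the maps $f_m$ and Prop.~\ref{comm}(2), we have
\[ c_i(y)=g_i(y)\ \text{ if $i$ is a leaf},\qquad c_i(y)=[\,c_{2i}(y),\,c_{2i+1}(x_i)\,]\ \text{ otherwise}. \]
Performing the same recursion in spaces, with a variable $t_i\in S^1$ in place of $x_i$, defines a map
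\[ c:S^1\times T^{2^n-1}\to\Omega V_n. \]
By Cor.~\ref{subst}, the section $c_1$ of $\Delta\Map(S^1,\Omega V_n)$ corresponds to the map $t\mapsto c(-,t_1,\ldots,t_{2^n-1})$ on $\T$. Since $\T\to T^{2^n-1}$ has a section, $c$ is null-homotopic.

In the expression for $c$, the map $g_j$ occurs exactly once for each leaf $j$. Its argument is $y$ if $j=2^n$, and it is $t_i$ if the odd part of $j$ is $2i+1>1$. This is a bijection between the leaves and the $2^n$ variables. After renaming the variables, $c$ is therefore the map $\kappa_1$ defined as follows. Let $T_i$ be the product of one circle for each leaf descending from $i$, and define $\kappa_i:T_i\to\Omega V_n$ by
\[ \kappa_i:=g_i\ \text{ if $i$ is a leaf},\qquad \kappa_i(u,v):=[\,\kappa_{2i}(u),\,\kappa_{2i+1}(v)\,]\ \text{ otherwise}, \]
where $T_i=T_{2i}\times T_{2i+1}$.

\paragraph{Part II: the iterated commutator is essential.}
We use homology with coefficients in $\mathbb{F}_2$. By the Bott--Samelson theorem \cite{bs}, the Pontryagin algebra $H_*(\Omega V_n)$ is the free associative algebra on the classes $(g_j)_*[S^1]$, where $j$ ranges over the leaves. Put $\xi_i:=(\kappa_i)_*[T_i]$.

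By Prop.~\ref{comm}(1) and induction, $\kappa_i$ is null on each subtorus where one coordinate is the base point. The proper coordinate subtori span the homology of $T_i$ below the top degree. So $(\kappa_i)_*$ vanishes in all degrees strictly between zero and the top, and it follows that $\xi_i$ is primitive.

Write $\chi$ for the antipode of $H_*(\Omega V_n)$, and $\alpha\mapsto\sum\alpha'\otimes\alpha''$ for its coproduct. The commutator map $\Omega V_n\times\Omega V_n\to\Omega V_n$ acts on homology by
\[ \alpha\otimes\beta\;\mapsto\;\sum\alpha'\,\beta'\,\chi(\alpha'')\,\chi(\beta''). \]
Over $\mathbb{F}_2$ the antipode fixes primitive elements. So for primitive $\alpha$ and $\beta$ the sum is $3\alpha\beta+\beta\alpha=\alpha\beta+\beta\alpha$. Hence, whenever $i$ lies in a level below $n$,
\[ \xi_i=\xi_{2i}\,\xi_{2i+1}+\xi_{2i+1}\,\xi_{2i}. \]

We claim that each $\xi_i$ is a nonzero homogeneous polynomial of positive degree in the generators indexed by the leaves descending from $i$. This is clear for leaves. For the inductive step, both products above are nonzero, since a free algebra has no zero divisors. They have no monomial in common, since $\xi_{2i}$ and $\xi_{2i+1}$ involve disjoint sets of generators. This proves the claim.

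In particular $\xi_1\neq 0$, so $\kappa_1$ is not null-homotopic. This contradicts Part I, and so $X(x)$ is not contractible.

\subsection{\emph{Restoring the classical axioms}}\label{pfF}

Let $\F$ be the $\infty$-category of triples $(B,E,u)$, where $B$ is a space, $E$ is an object of $\E$, and $u:\Delta B\to E$ is an $\infty$-connected map. A morphism consists of a map of spaces, a map in $\E$, and a homotopy filling the resulting square. Let $p:\F\to\Spc$ and $q:\F\to\E$ be the two projections.

\begin{proposition}\label{glue}
The $\infty$-category $\F$ is an $\infty$-topos, in which colimits and finite limits are computed componentwise. Moreover:
\begin{enumerate}
\item The global sections functor of $\F$ is $p$, and the constant object on a space $B$ is $(B,\Delta B,\mathrm{id})$.
\item A map $f$ is an effective epimorphism if and only if $p(f)$ is surjective on components. It is $\infty$-connected if and only if $p(f)$ is an equivalence.
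\item Every truncated object of $\F$ is constant. In particular, the only subterminal objects are $0$ and $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L:\E\to\E^\wedge$ be the hypercompletion. It is a left exact localization which inverts exactly the $\infty$-connected maps \cite[Sect.~6.5.2]{htt}. Thus $\F$ is the limit of the diagram
\[ \Spc\xrightarrow{\ \Delta\ }\E\xleftarrow{\ \mathrm{source}\ }\mathrm{Arr}(\E)\xrightarrow{\ L\ }\mathrm{Arr}(\E^\wedge)\xleftarrow{\ \mathrm{identities}\ }\E^\wedge, \]
where $\mathrm{Arr}$ denotes the $\infty$-category of arrows. All five terms are $\infty$-toposes, and all four functors preserve colimits and finite limits. By \cite[Prop.~6.3.2.3]{htt}, the limit is an $\infty$-topos and its projections preserve colimits and finite limits. The functors $p$ and $q$ are also jointly conservative. Together they therefore preserve and detect effective epimorphisms, $n$-connected maps, and $n$-truncated objects.

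(1) A map from the terminal object to $(B,E,u)$ consists of a point $b$ of $B$, a global section $e$ of $E$, and a path from $u(b)$ to $e$. The space of such data is equivalent to $B$. The functor $B\mapsto(B,\Delta B,\mathrm{id})$ preserves colimits and the terminal object, so it is the constant object functor.

(2) Let $f:(B,E,u)\to(B',E',u')$, so that $q(f)\circ u\simeq u'\circ\Delta p(f)$. If $p(f)$ is surjective on components, then the right side is an effective epimorphism, and hence so is $q(f)$. If $p(f)$ is an equivalence, then $L$ inverts $u$, $u'$ and $\Delta p(f)$, and hence it inverts $q(f)$. The converses hold because $p$ preserves both classes of maps and $\infty$-connected maps of spaces are equivalences.

(3) If $(B,E,u)$ is truncated, then $u$ is an $\infty$-connected map between truncated objects, and so it is an equivalence.
\end{proof}

\begin{proposition}
The axioms \textsf{LEM}, \textsf{AC} and \textsf{SC} hold in $\F$.
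\end{proposition}
\begin{proof}
Each axiom has the form $\Pi_{c:C}R(c)$, where $R$ is a family of mere propositions. It holds as soon as the monomorphism $\Sigma_{c:C}R(c)\to C$ is an effective epimorphism. By Prop.~\ref{glue}(1) and (2), it suffices to check that $R(c)$ holds for every global section $c$ of $C$. We may thus assume that the data in each axiom are given in the empty context.

For \textsf{LEM}, apply Prop.~\ref{glue}(3).

For \textsf{AC}, the set $I$ is constant by Prop.~\ref{glue}(3). It is therefore a coproduct of copies of $1$, indexed by an ordinary set $I_0$. The hypothesis says that each $P(i)\to 1$ is an effective epimorphism, so each space $\Gamma P(i)$ is nonempty. By choice in the metatheory,
\[ \Gamma\big(\Pi_{i:I}P(i)\big)\simeq\textstyle\prod_{i\in I_0}\Gamma P(i) \]
is nonempty, as required.

For \textsf{SC}, let $A$ be given. The object $\|A\|_0$ lies in the same universe as $A$, and it is the constant object on the set $\pi_0\Gamma A$. Choosing a point in each component of $\Gamma A$ defines a map $\|A\|_0\to A$. This map is an effective epimorphism by Prop.~\ref{glue}(2).
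\end{proof}

It remains to transfer the counterexamples. Let $A$ be an $\infty$-connected object of $\E$ with base point $a:1\to A$. The map $a$ is $\infty$-connected, since $L$ inverts $A\to 1$. So $A':=(1,A,a)$ is an object of $\F$. By Prop.~\ref{glue} it is pointed and $\infty$-connected. Put $J:=J(x)'$ and $X:=X(x)'$.

Suspension is computed componentwise, so $X$ is acyclic by Prop.~\ref{Xacyclic}. It is not contractible, because $q(X)=X(x)$ is not contractible by \ref{pfX}.

Finally, let $Y$ be pointed, connected and untruncated, and let $h:J(x)\to\Delta Y$ be the non-constant pointed map constructed in \ref{pfJ}. The base point of $Y$, the map $h$, and the path witnessing that $h$ is pointed together form a pointed map
\[ J=(1,J(x),a)\longrightarrow(Y,\Delta Y,\mathrm{id}) \]
in $\F$. Its image under $q$ is $h$, so it is not homotopic to the constant map. This completes the proof of Thm.~\ref{main}. \qed

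\end{document}
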